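\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Optimally Thin Limit-Periodic Spectra]{Limit-Periodic Schr\"odinger Operators with Positive Lyapunov Exponents and Optimally Thin Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how thin the spectrum of a discrete one-dimensional limit-periodic Schr\"odinger operator can be at all small scales. Fix a Cantor group, a minimal translation, and a function $\psi$ with $\psi(t)/t$ nondecreasing. If $\int^\infty dt/\psi(t)$ converges, then for a dense set of sampling functions and every non-zero coupling constant, the spectrum is covered by $o(\psi(\log\frac1\e))$ intervals of length $\e$. In particular, its box-counting dimension is zero. The same operators have purely singular continuous spectrum at every point of the group, and their Lyapunov exponent is positive and continuous. If the integral diverges, no sampling function admits such covers.
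\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to a line of work that asks how small the spectrum of a Schr\"odinger operator can be; see \cite{dfs} for a survey. Avila \cite{a} found a dense set of limit-periodic potentials for which, at every non-zero coupling, the spectrum has measure zero while the Lyapunov exponent is positive and continuous. Damanik and Gan \cite{dg} added zero Hausdorff dimension and singular continuity throughout the hull. Our aim is to keep all of these conclusions and to replace the dimension statement by the best possible bound on the covering numbers.

Avila's method has since been carried over to continuum operators \cite{dfl}, Dirac operators \cite{efgl}, and word models \cite{fgh,fl}. Damanik, Fillman, and Gorodetski \cite{dfg} observed that it yields zero \emph{lower} box-counting dimension. Gan and Kr\"uger \cite{gk} used it to show that the log-H\"older continuity of the integrated density of states \cite{cs} is optimal. All of these results control the spectrum along a sparse sequence of scales only. As for control at every scale, P\"oschel \cite{p} can prescribe the spectrum to a large extent, but his operators are strongly coupled and have pure point spectrum. Helffer, Liu, Qu, and Zhou \cite{hlqz} obtain arbitrarily small upper box-counting dimension for the almost Mathieu operator at its critical coupling. To our knowledge, zero upper box-counting dimension was not known for a dense set of limit-periodic potentials, or for a single one at all couplings.

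The scales in between do matter. For a generic limit-periodic potential, the spectral measures have upper packing dimension one \cite{co}. Moreover, by work of Jitomirskaya and Zhang \cite{jz}, the uniform Gordon condition, which is the usual way to exclude eigenvalues on the whole hull, forces the spectrum to have packing dimension one.

We turn to the precise statements. A \emph{Cantor group} $\Omega$ is a compact Abelian group that is infinite and totally disconnected, and a translation $T$ of $\Omega$ is \emph{minimal} if its orbits are dense. For $f\in C(\Omega,\R)$ and $\omega\in\Omega$, define an operator in $\ell^2(\Z)$ by
$$
[H^\omega_{f,T}u](n)=u(n+1)+u(n-1)+V_\omega(n)u(n),\qquad V_\omega(n)=f(T^n\omega).
$$
Its spectrum $\Sigma(f)$ does not depend on $\omega$. The Lyapunov exponent is
$$
L(E,T,f)=\lim_{n\to\infty}\frac1n\int_\Omega\log\|S_n\cdots S_1\|\,d\omega,\qquad S_j=\begin{pmatrix}E-V_\omega(j)&-1\\1&0\end{pmatrix},
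$$
where $d\omega$ is Haar measure.

\begin{definition}
For bounded $X\subset\R$, let $N(X,\e)$ be the least number of intervals of length $\e$ that cover $X$. The upper box-counting dimension of $X$ is $\limsup_{\e\to0}\log N(X,\e)/\log\frac1\e$. It dominates the packing and Hausdorff dimensions.
\end{definition}

Our main result is the following.

\begin{theorem}\label{t.main}
Let $T$ be a minimal translation of a Cantor group $\Omega$. Let $\psi:[1,\infty)\to(0,\infty)$ be such that $\psi(t)/t$ is nondecreasing and
\begin{equation}\label{e.test}
\int_1^\infty\frac{dt}{\psi(t)}<\infty .
\end{equation}
Then there is a dense set $\mathcal F\subset C(\Omega,\R)$ such that for all $f\in\mathcal F$ and all $\lambda\ne0$:
\begin{enumerate}
\item[(i)] $N(\Sigma(\lambda f),\e)=o\big(\psi(\log\frac1\e)\big)$ as $\e\to0$;
\item[(ii)] the spectrum of $H^\omega_{\lambda f,T}$ is purely singular continuous for every $\omega\in\Omega$;
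\item[(iii)] $L(E,T,\lambda f)$ is positive and continuous in $E\in\R$.
\end{enumerate}
\end{theorem}

For example, $\log\frac1\e\,(\log\log\frac1\e)^{1+\alpha}$ intervals suffice for any given $\alpha>0$, and then the box-counting and packing dimensions vanish. The value $\alpha=0$ is impossible, because \eqref{e.test} is necessary. This is a classical capacity argument, which we record separately.

\begin{theorem}\label{t.lower}
For every $f\in C(\Omega,\R)$, we have $\int_1^\infty N(\Sigma(f),e^{-t})^{-1}\,dt<\infty$.
\end{theorem}

The proof of Theorem~\ref{t.main} has three parts. First, small periodic perturbations, selected with a Minami estimate \cite{m,cgk}, keep eigenvalues apart at every scale. Through the Thouless formula, this preserves the Lyapunov exponent. Second, to make the exponent positive at ever smaller couplings, we follow Avila \cite{a} in concatenating long runs of potentials without common spectrum. Our potentials differ essentially only at sparse sites, so that few intervals are added at the couplings already treated. Third, eigenvalues are excluded by a two-scale variant of Gordon's argument \cite{g}, in which a block of length $q$ is repeated only $O(\log q)$ times and then changed at one site. The use of Wronskians in this step is in the spirit of \cite{js,l}.

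\section{Preliminaries}

\subsection{Scales and Words}

The next lemma attaches a length $R(t)$ to the energy resolution $e^{-t}$.

\begin{lemma}\label{l.R}
There is a continuous $R:[1,\infty)\to(0,\infty)$ such that $R(t)/t$ is nondecreasing, $R(t)/t^2$ is nonincreasing, $\int_1^\infty dt/R(t)<\infty$, $R(t)=o(\psi(t))$, and $t\log t=o(R(t))$.
\end{lemma}

\begin{proof}
The function $\phi(t)=t/\psi(t)$ decreases to zero. By dominated convergence, there are $T_j\ge1$ with $\phi(T_j)+\int_1^\infty\phi(\max\{t,T_j\})\frac{dt}t\le2^{-j}$. Put $\phi_1(t)=\sum_j\phi(\max\{t,T_j\})$ and $R(t)=t^2/\int_0^t\phi_1$. Then $t/R(t)$ is nonincreasing and at least $\phi_1(t)$, and $\phi_1/\phi\to\infty$. Integrability follows from Fubini's theorem. Finally, $\frac{t\log t}{2R(t)}\le\int_{\sqrt t}^t\frac{ds}{R(s)}\to0$.
\end{proof}

We fix $R$ and set $\beta(t)=(\psi(t/3)/R(t))^{1/2}$ for $t \ge 3$. Since $R(t)\le9R(t/3)$, we have $\beta(t)\to\infty$.

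A \emph{word} is a finite string of real numbers. Products and powers of words denote concatenation, and $|X|$ is the length of $X$.

\begin{definition}
For $V:\Z\to\R$ and $\ell\ge1$, let $\kappa(V,\ell)$ be the least size of a list of words of length at most $8\ell$ such that every subword of $V$ of length at most $4\ell$ occurs in a word of the list.
\end{definition}

We estimate $\kappa$ by \emph{counting operations}. Start from at most $k$ words of length at most $\ell$. Perform at most $k$ operations, each forming the product of two available words or a power of one. If every subword of $V$ of length at most $4\ell$ occurs in one of the words so obtained, then $\kappa(V,\ell)\le2k$. Indeed, an operation creates new short subwords only across its seams, and one word of length at most $8\ell$ contains all of them.

\subsection{Cantor Groups and the Density of States}

We refer to \cite{a,df} for the facts in this subsection. There are integers $n_1\mid n_2\mid\cdots$ tending to infinity, which we call the \emph{admissible periods}, with the following properties. Every sequence with an admissible period has the form $f(T^n\omega_0)$, where $\omega_0$ is the identity of $\Omega$, and the functions $f$ arising in this way are dense in $C(\Omega,\R)$.

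For each $f$ and $\omega$, the normalized eigenvalue counting measures of the restrictions of $H^\omega_{f,T}$ to long intervals converge weakly to a probability measure $\nu$ on $\Sigma(f)$. The Thouless formula reads $L(E,T,f)=\int\log|E-E'|\,d\nu(E')$. By Johnson's theorem, for each $E\in\Sigma(f)$ there is an $\omega$ for which $H^\omega_{f,T}u=Eu$ has a non-zero bounded solution.

\subsection{Solutions and Eigenvalue Counting}

From now on, $\lambda$ ranges over a set $\Lambda=\Lambda_n=\{1/n\le|\lambda|\le n\}$, and all sequences and words obey a fixed a priori bound. The constants $C,c>0$ depend only on this bound and on $\Lambda$. When estimating transfer matrices, we take energies in a corresponding bounded set.

For a potential $V$, a \emph{solution} is a sequence $u$ with $u(n+1)+u(n-1)+V(n)u(n)=zu(n)$. We write $U(n)=(u(n+1),u(n))^t$. The transfer matrix $A_{x,y}(z)=S_y\cdots S_{x+1}$ maps $U(x)$ to $U(y)$. Its upper left entry is $\det(z-H_{(x,y]})$, where $H_J$ is the restriction of the operator $H$ to the integer interval $J$.

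\begin{lemma}\label{l.sol}
Let $J=[a,b]$, $E\in\R$, and $\cN=\max_{a\le x\le y\le b}\|A_{x,y}(E)\|$.\\
{\rm(i)} $\|A_{a,b}(z)-A_{a,b}(E)\|\le\cN(e^{\cN|z-E|(b-a)}-1)$.\\
{\rm(ii)} If a real solution at energy $E$ has $\|U\|\le2$ on $J$, then $\min_J\|U\|^2\le C|J|/\cN$.\\
{\rm(iii)} If $z$ has distance at least $\rho\in(0,1]$ from the spectrum of $H$, then every solution obeys $\min_J\|U\|\le C\rho^{-1}e^{-c\rho|J|}\max_J\|U\|$.
\end{lemma}

\begin{proof}
For (i), expand in powers of $z-E$. For (ii), let $\theta=\min_J\|U\|>0$. In the bases $U(n)$, $U(n)^\perp/\|U(n)\|^2$, each $S_n$ is unipotent upper triangular with off-diagonal entry at most $C\theta^{-2}$. These entries add up in products, so $\cN\le C|J|\theta^{-2}$. For (iii), apply $(H-z)^{-1}$ to $(H-z)(\chi_{(a,b]}u)$ and use the Combes--Thomas bound $|(H-z)^{-1}(x,y)|\le C\rho^{-1}e^{-c\rho|x-y|}$ at the midpoint of $J$.
\end{proof}

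Let $n_J(V,I)$ be the number of eigenvalues of $H_J$ in a real interval $I$. For a word $F$, we write $n(F,I)$. Cutting a bond, or changing the potential at one site, changes the number of eigenvalues below any energy by at most one, and hence $n_J$ by at most two. In particular, $n_{J'}\le n_J+4$ for $J'\subset J$. Define
$$
w(V,t)=\sup\big\{n_J(\lambda V,I)/|J| : \lambda\in\Lambda,\ |J|\ge R(t),\ |I|\le e^{-t}\big\}.
$$
This is nonincreasing in $t$. By the min-max principle,
\begin{equation}\label{e.stable}
\|V-V'\|_\infty\le2e^{-t}\quad\Longrightarrow\quad w(V,t)\le Cw(V',t).
\end{equation}

\subsection{Periodic Potentials}

Let $F$ be a word of length $p\ge3$, extended periodically. Let $\nu_F$ be the density of states measure of $\lambda F$, and let $\Delta=\tr A_{0,p}(E)$ be its discriminant. Recall that $p\,\nu_F(I)$ is the number of eigenvalues in $I$ of the $p\times p$ Floquet matrix, averaged over the quasi-momentum. Applying this to $F^j$, we get
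\begin{equation}\label{e.run}
n(\lambda F^j,I)\le jp\,\nu_F(I)+2 .
\end{equation}
On each of the $p$ bands, $d\nu_F=(\pi p)^{-1}|d\arccos(\Delta/2)|$ and $|d\Delta/dE|\le e^{Cp}$. Hence
\begin{equation}\label{e.small}
\nu_F(I)\le e^{-p}\quad\text{if }|I|\le e^{-Cp}.
\end{equation}
The discriminant is affine in each entry of $F$. We write $\partial_Q\Delta$ for its mixed derivative with respect to the entries at a set $Q$ of sites. A \emph{pair} consists of two adjacent sites.

\begin{lemma}\label{l.per}
{\rm(i)} If $|\Delta|\le2$, every pair contains a set $Q\neq\emptyset$ with $|\partial_Q\Delta|\ge c$.\\
{\rm(ii)} If $A$ is the transfer matrix across the sites between two disjoint pairs in one period, then $|\partial_Q\Delta|\ge c\|A\|$ for some subset $Q$ of their union.\\
{\rm(iii)} If $[E-\rho,E+\rho]$ lies in the interior of a band, then $\|A_{x,y}(E)\|\le C/\rho$ for all $x\le y$.
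\end{lemma}

\begin{proof}
The transfer matrix across a pair is $\Pi=\left(\begin{smallmatrix}xy-1&-y\\x&-1\end{smallmatrix}\right)$, where $x,y$ are the values of $E-\lambda F$. The matrix units $E_{11},E_{12},E_{21}$ are combinations of $\partial_x\Pi,\partial_y\Pi,\partial_x\partial_y\Pi$ with bounded coefficients. Using $\Pi$ as well, we obtain $E_{22}$. If (i) failed, then in $\Delta=\tr(\Pi A')$ three entries of $A'$ would be small and the fourth bounded, contrary to $\det A'=1$. In (ii), $\Delta=\tr(\Pi A\Pi'A')$. So $C\max_Q|\partial_Q\Delta|$ bounds the product of any entry of $A$ with any entry of $A'$, and $\|A'\|\ge1$.

For (iii), the Green function $G(n,n;z)$ is purely imaginary on the band. By reflection, its imaginary part extends from the upper half-plane to a positive harmonic function on $|z-E|<\rho$. Harnack's inequality gives $|G(n,n;E+i0)|\le6/\rho$. The left side equals $|u(n)|^2$, where $u$ is a Floquet solution with $|\det(U,\overline U)|=1$. The bound follows.
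\end{proof}

\section{Proof of the Theorems}

We begin with five lemmas. The first two carry a periodic sequence to finer resolutions.

\begin{lemma}\label{l.layers}
Let $\sigma$ be large, depending on $\Lambda$, and let $W$ have period $p\le R(\sigma)$. There are sequences $W_t$, $t\ge\sigma$, with $W_\sigma=W$ and periods $p_t\le R(t)$, such that $p_t\mid p_s$ and $\|W_s-W_t\|_\infty\le2e^{-2t}$ for $s\ge t$, and $w(W_t,t)\le C/R(t)$ for $t\ge8\sigma$.
\end{lemma}

\begin{proof}
We use the three-eigenvalue Minami estimate \cite{cgk}. If independent random variables with densities at most $\rho$ are added to the diagonal entries of a real symmetric $\ell\times\ell$ matrix, then a given interval $I$ contains three or more eigenvalues with probability at most $(\pi\rho\ell|I|)^3$.

Let $t_j=8^j\sigma$, and let $\ell_j$ be the largest number $2^ip\le R(t_j)$. Set $W^{(0)}=W$ and $W^{(j+1)}=W^{(j)}+v_j$, where $v_j$ is $\ell_j$-periodic, with entries independent and uniform in $[0,a]$, $a=e^{-2t_j}$. Take a union bound over an $a^4$-net in $(E,\lambda)$. The probability that $n_{[1,\ell_j]}(\lambda W^{(j+1)},I)\ge3$ for some $\lambda\in\Lambda$ and some $|I|\le a^4=e^{-t_{j+1}}$ is then at most $Ca^{-8}(\ell_ja^3)^3<1$. Fix a $v_j$ for which this does not happen. Cutting into periods gives $w(W^{(j+1)},t_{j+1})\le C/\ell_j$. Now put $W_t=W^{(j+1)}$ for $t_j<t\le t_{j+1}$. The assertions follow from \eqref{e.stable} and $R(t_{j+2})\le C\ell_j$.
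\end{proof}

A \emph{stage} is a couple $(g,\tau)$ such that $R(\tau)$ is an admissible period and $g$ is $R(\tau)$-periodic. Let $\cB(g,\tau)$ be the closed ball of radius $e^{-\tau}$ about $g$ in $\ell^\infty(\Z)$.

\begin{lemma}\label{l.glue}
Let $\sigma$ be as above, and let $W^1,\dots,W^k$ have periods at most $R(\sigma)$. Let $R(\tau')$ be admissible, $\tau'\ge8\sigma$, and split $[1,R(\tau')]$ into intervals $J_1,\dots,J_k$. For $\sigma\le t\le\tau'$, let $g_t$ be the $R(\tau')$-periodic sequence equal to $W^i_t$ on $J_i$, and put $g'=g_{\tau'}$. Then, for $V\in\cB(g',\tau')$,
$$
\|V-g_t\|_\infty\le2e^{-t},\quad\kappa(g_t,R(t))\le Ck\qquad(\sigma\le t\le\tau'),
$$
and $w(V,t)\le Ck/R(t)$ for $8\sigma\le t\le8\tau'$.
\end{lemma}

\begin{proof}
The first bound is immediate, and the second follows by counting operations. For $t\le\tau'$, an interval $J$ with $|J|\ge R(t)$ contains at most $Ck|J|/R(t)$ seams of $g_t$. Cutting there gives the third bound for $t\le\tau'$. Monotonicity extends it to $t\le8\tau'$.
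\end{proof}

The next two lemmas concern words that change one site at a time. Let $M,h\ge2$ be integers, $m=2Mh$, $\delta>0$, and let $F$ be a word of length $p\ge4M$. Let $\Gamma=\{\gamma_1,\dots,\gamma_{2M}\}$ be the union of the pairs $\lfloor jp/M\rfloor+\{1,2\}$, $0\le j<M$. Choose
$$
\xi_l\in2\Big\lceil\frac l{2M}\Big\rceil\delta+[0,\delta],\qquad-2M<l\le m-2M,
$$
and extend $\gamma_l$ and $\xi_l$ to $l\in\Z$ with periods $2M$ and $m$, respectively. The \emph{chain} over $F$ with parameters $(M,h,\delta)$ consists of the words
$$
F_i=F+\sum_{i-2M<l\le i}\xi_l\,\chi_{\{\gamma_l\}},\qquad i\in\Z/m\Z .
$$
Thus $0\le F_i-F\le2h\delta$, and $F_{i-1}$ and $F_i$ differ exactly at the site $\gamma_i$.

\begin{lemma}\label{l.chain}
Suppose $\mu\ge1$ and $n(\lambda F,I)\le\mu$ whenever $|I|\le5h\delta\max\Lambda$. Then $\sum_ip\,\nu_{F_i}(I)\le CM\mu$ whenever $|I|\le\delta p^{-1}e^{-Cp/M}$.
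\end{lemma}

\begin{proof}
Fix the quasi-momentum. Every site is close to a pair in $\Gamma$, so a normalized eigenvector of a Floquet matrix has squared norm at least $p^{-1}e^{-Cp/M}$ on $\Gamma$. We have $F_0\le F_1\le\dots\le F_{m-2M}$, and $F_{i+2M}\ge F_i+\delta\chi_\Gamma$ within this range. By first-order perturbation theory, the $j$-th eigenvalue therefore moves monotonically, and by more than $|I|$ in any $2M$ steps. Allowing for the remaining indices, it lies in $I$ for at most $4M$ values of $i$. By hypothesis, at most $\mu+2$ values of $j$ can contribute.
\end{proof}

Let $\Delta_i$ be the discriminant of $\lambda F_i$. It is a polynomial in $(E,\lambda,\xi)$, affine in each $\xi_l$ and of degree at most $p$ in $(E,\lambda)$. Put $\varrho=p^{-3}\delta$. Given $\xi$, a \emph{resonance} at $(E,\lambda)$ is a couple $(P,l)$, where $P$ is a $\xi$-derivative of order $\ge0$ of some $\Delta_i$ and $|P|<\varrho\,|\partial P/\partial\xi_l|$ at $(E,\lambda,\xi)$. Resonances $(P,l)$ and $(P',l')$ are \emph{independent} if $P$ does not involve $\xi_{l'}$ and $P'$ does not involve $\xi_l$.

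\begin{lemma}\label{l.generic}
If $p$ is large in terms of $m$, then $\xi$ can be chosen so that no $(E,\lambda)\in\R^2$ has three pairwise independent resonances.
\end{lemma}

\begin{proof}
Choose the $\xi_l$ independently and uniformly. The number of possible triples $(P_\alpha,l_\alpha)_{\alpha=1}^3$ depends only on $m$. Fix one, and condition on all variables other than $x_\alpha=\xi_{l_\alpha}$. Then $P_\alpha=a_\alpha x_\alpha-b_\alpha$, with polynomials $a_\alpha,b_\alpha$ in $(E,\lambda)$ of degree at most $p$. The three resonances say that $a_\alpha\ne0$ and $|x_\alpha-b_\alpha/a_\alpha|<\varrho$.

Let $d=9p^2$. There is a real polynomial $\Phi\ne0$, of degree at most $d$ in each of three variables, with
$$
(a_1a_2a_3)^d\,\Phi(b_1/a_1,b_2/a_2,b_3/a_3)\equiv0,
$$
because this is a system of at most $(3dp+1)^2<(d+1)^3$ linear equations for its coefficients. So $x$ lies within $2\varrho$ of the zero set of $\Phi$. Wongkew's theorem \cite{w} says the following about the zero set of a non-zero polynomial of degree $D$ on $\R^3$: the $\rho$-neighborhood of its intersection with a ball of radius $s$ has volume at most $C\sum_{j=1}^3(D\rho)^js^{3-j}$, with $C$ absolute. Since $d\varrho/\delta=9/p$, our event has probability $O(1/p)$.
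\end{proof}

The last lemma takes the place of Gordon's argument where a repeated block changes at one site.

\begin{lemma}\label{l.matrix}
Let $K\ge3$, and let $A,B\in\mathrm{SL}(2,\R)$ satisfy $\tr(BA^{-1})=2$. Let $U$ be a unit vector with $\|B^jU\|,\|A^{-j}U\|\le\frac1{10}$ for $1\le j\le2K$ and $|\det(U,BU)|,|\det(U,A^{-1}U)|\le\theta$. Then we can write $\{A,B\}=\{A^\sharp,A^\flat\}$ so that
$$
\|A^\flat\|\le2^{-K}\|A^\sharp\|,\qquad|\tr A^\sharp|\le\theta\|A^\sharp\|,\qquad\|A^\sharp\|,\ \|BA^{-1}\|,\ \|A^{-1}B\|\ge\theta^{-1}.
$$
\end{lemma}

\begin{proof}
In the basis $U,U^\perp$, write $B=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $A^{-1}=\left(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\right)$. The identity $(\tr B)B^jU=B^{j-1}U+B^{j+1}U$ gives $|\tr B|\ge9$ and $\|B^jU\|\le x^{\min\{j,2K-j\}}$, where $x=2/|\tr B|$. With $z_j=\langle U,B^jU\rangle$, the quantities $\det(B^jU,B^{j+1}U)=c$ and $z_j^2-z_{j-1}z_{j+1}=-bc$ do not depend on $j$. Taking $j=K$, we get $|c|\le x^{2K-1}$ and $|bc|\le2x^{2K-2}$. Hence
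$$
|c|\,\|B\|\le5(2/9)^{2K-2}\le2^{-K},\quad\text{and likewise}\quad|c'|\,\|A\|\le2^{-K}.
$$
Since $aa'+bc'+b'c+dd'=2$ and $|d|,|d'|\ge8.9$, we may assume by symmetry that $|bc'|\ge|dd'|/3$. Then $|b|\ge\theta^{-1}$, $\|A\|\le2^{-K}|b|$, and $|\tr B|\le|bc'|\le\theta|b|$. So we take $A^\sharp=B$. The upper right entry of $BA^{-1}$ satisfies $|ab'+bd'|\ge|b|$. That of $A^{-1}B$ is $a'b+b'd$. Here $|a'd'|=|1+b'c'|\ge\frac34$ and $|b'dd'|\le3|b'c'||b|\le\frac38|b|$. Therefore $|a'b+b'd|\ge\frac{3|b|}{8|d'|}\ge\frac{|d|}{8|c'|}\ge\theta^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Call a stage $(g',\tau')$ an \emph{$\e$-refinement} of $(g,\tau)$ if $\tau'\ge8\tau$, $\cB(g',\tau')\subset\cB(g,\tau)$, and:
\begin{enumerate}
\item[(a)] $\int_{8\tau}^{8\tau'}w(V,t)\,dt\le\e$ for all $V\in\cB(g',\tau')$;
\item[(b)] for each $t\in[\tau,\tau']$ there is a sequence $g_t$ with $\kappa(g_t,R(t))\le\beta(t)$ and $\|V-g_t\|_\infty\le2e^{-t}$ for all $V\in\cB(g',\tau')$.
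\end{enumerate}
We describe two kinds of refinement and then alternate them.

\medskip
\noindent\textit{Construction 1.} Let $\Lambda$ and $\e$ be given, and let $(g,\tau)$ be a stage with $\tau$ large in terms of these. We find $\eta\in(0,1)$ and $\mu\ge1$ such that, for every sufficiently large admissible $q=R(\tau')$, there is an $\e$-refinement $(g',\tau')$ with the following properties.
\begin{enumerate}
\item[(H1)] $w(g',\tau')\le\mu/q$.
\item[(H2)] For $V\in\cB(g',\tau')$, $\lambda\in\Lambda$, and $z\in\mathbb C$, every solution for $\lambda V$ obeys $\min_J\|U\|\le e^{-\eta q}\max_J\|U\|$ whenever $|J|=q$.
\end{enumerate}

Put $\zeta=e^{-2\tau}$, fix an integer $M\ge C\zeta^{-4}$, and then take $s\ge8\tau$ large. Let $W_t$ be the sequences that Lemma~\ref{l.layers} produces from $(g,\tau)$. Let $\ell\in[R(s),2R(s)]$ be a multiple of $p_s$, and regard $W_s$ as $\ell$-periodic. Band edges are eigenvalues of two Floquet matrices, and $w(W_s,s)\le C/R(s)$. So an interval of length $e^{-s}$ contains at most $C_0$ band edges of $\lambda W_s$, for some integer $C_0\le C$. Let $W^1,\dots,W^k$ be the sequences
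$$
W_s+je^{-2s}+v,\qquad0\le j\le C_0,
$$
where $v$ is $M\ell$-periodic, is supported in $\ell\Z+\{1,2\}$, and takes values in $\{0,\pm\zeta\}$. Their number $k=(C_0+1)9^M$ does not depend on $s$.

\begin{claim}\label{c.gap}
For all $E\in\R$ and $\lambda\in\Lambda$, the spectrum of some $\lambda W^i$ has distance at least $\rho=e^{-10Ms}$ from $E$.
\end{claim}

\begin{proof}
One of the energies $E_j=E-\lambda je^{-2s}$ has distance at least $ce^{-2s}$ from all band edges of $\lambda W_s$. If it lies outside the spectrum, take $v=0$. Otherwise, let $\Delta(v)$ be the discriminant of $\lambda(W_s+v)$ at $E_j$ for the period $M\ell$. Give $v$ independent random values $\pm\zeta$ on the $M$ pairs. By Lemma~\ref{l.per}(i), the mean of $\Delta(v)^2$ is
$$
\sum_Q\zeta^{2|Q|}(\partial_Q\Delta(0))^2\ge cM\zeta^4\ge9 .
$$
So $|\Delta(v)|\ge3$ for some $v$. By Lemma~\ref{l.per}(iii), the transfer matrices of $\lambda(W_s+v)$ within a period are bounded by $\cN=(Ce^{2s})^{M+1}$. By Lemma~\ref{l.sol}(i), the discriminant exceeds $2$ in modulus within distance $(8M\ell\cN^2)^{-1}\ge\rho$ of $E_j$.
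\end{proof}

Let $\sigma=20Ms$, so that $M\ell\le R(\sigma)$. Define $g'$ by Lemma~\ref{l.glue}, using intervals $J_i$ of length at least $q/2k$ with left endpoints in $\ell\Z+1$. Then (H1) holds with $\mu=Ck$. Let $V\in\cB(g',\tau')$. Adding up the perturbations gives $V\in\cB(g,\tau)$. An interval of length $q$ contains at least half of a $q\Z$-translate of each $J_i$. There $\lambda V$ is within $Ce^{-\sigma}\le\rho/2$ of the corresponding translate of $\lambda W^i$. So Claim~\ref{c.gap} and Lemma~\ref{l.sol}(iii) give (H2) with $\eta=c\rho/k$, once $q$ is large.

It remains to check (a) and (b). For $\tau\le t\le s$, obtain the $q$-periodic sequence $g_t$ from $g_\sigma$ by replacing each $W_s+je^{-2s}$ with $W_t$. Then $\|V-g_t\|_\infty\le2e^{-t}$. The sequence $g_t$ is a concatenation of copies of nine words of length $\ell$ and, at most once per period, a shorter word. Each of these words is a segment of $W_t$ changed in at most two sites. Since $\ell\ge R(t)$, counting operations gives $\kappa(g_t,R(t))\le C$. Cutting at the seams gives $w(V,t)\le C/R(t)$ for $8\tau\le t\le s$. Neither bound involves $k$.

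For $s<t<\sigma$, take $g_t=g_\sigma$, so that $\kappa(g_t,R(t))\le CkM$. For $t\ge\sigma$, use Lemma~\ref{l.glue}. Since $\beta\to\infty$, (b) holds if first $\tau$ and then $s$ is large. So does (a), because its left side is at most
$$
C\int_{8\tau}^\infty\frac{dt}{R(t)}+\frac{CMs}{R(s)}+Ck\int_{8\sigma}^\infty\frac{dt}{R(t)} .
$$

\medskip
\noindent\textit{Construction 2.} Let $\Lambda,\e,\eta,\mu$ be given. Let $(g,\tau)$ be a stage that satisfies (H1) and (H2), with $q=R(\tau)$ large in terms of these data. For every sufficiently large admissible $R(\tau')$, we find an $\e$-refinement $(g',\tau')$ with the following property. For $V\in\cB(g',\tau')$, $\lambda\in\Lambda$, $E\in\R$, and $x_0\in\Z$, no real solution for $\lambda V$ obeys
\begin{equation}\label{e.peak}
\|u\|_\infty=u(x_0)=1,\qquad|u(n)|\le\tfrac1{100}\ \text{ for }|n-x_0|\ge q-1 .
\end{equation}

We choose large numbers in this order: a constant $C_1$, then $M,h,r_0$, then $M'$, and finally $q$. The numbers $M,h,r_0,M'$ are powers of two. Put $m=2Mh$, $m'=2M'^2$, and
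$$
K=\lceil4\log_2q\rceil,\quad r=r_0K,\quad q'=mrq,\quad\delta=e^{-2\tau},\quad\delta'=e^{-C_1Kq},\quad\sigma=C_1Kq'.
$$
Since $\tau=o(q)$, both $\delta$ and $\varrho=q^{-3}\delta$ are $e^{-o(q)}$.

Let $(F_i)$ be the chain over $g|_{[1,q]}$ with parameters $(M,h,\delta)$ given by Lemma~\ref{l.generic}, and put
$$
Z=F_0^rF_1^r\cdots F_{m-1}^r .
$$
This word has length $q'$. Let $(G_i)$ be the chain over $Z$ with parameters $(M',M',\delta')$ and the smallest permitted values of $\xi$, so that $G_0=Z$.

As $q'$ need not divide an admissible period, we also need a way to shift $Z$. Let $Z_0=Z$. For $1\le i\le m$, obtain $Z_i$ from $Z_{i-1}$ by replacing block number $ir+1$ (mod $mr$), which is $F_i$, with $F_{i-1}$. Each step changes one site, and $Z_mF_{m-1}=F_{m-1}Z$. Put
$$
X=G_0^rG_1^r\cdots G_{m'-1}^r,\qquad Y=Z_0^rZ_1^r\cdots Z_m^rF_{m-1}.
$$
The integers $|X|/q=m'mr^2$ and $|Y|/q=(m+1)mr^2+1$ are coprime. So every large admissible period has the form $R(\tau')=a|X|+b|XY|$ with $a,b\ge1$. Let $V_2$ be the periodic extension of $X^a(XY)^b$. Let $V_1$ be the same sequence with each $G_i$ replaced by $Z$. Since $|XY|/\sigma$ is bounded as $q\to\infty$, we have $|XY|\le R(\sigma)$. We may therefore define $g'$ by Lemma~\ref{l.glue}, with $k=2$ and $g_\sigma=V_2$. For $V\in\cB(g',\tau')$,
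\begin{equation}\label{e.close}
\|V-V_2\|_\infty\le2e^{-\sigma},\qquad\|V_2-V_1\|_\infty\le2M'\delta',\qquad\|V_1-g\|_\infty\le2h\delta .
\end{equation}
In particular, $V$ and $V_1$ lie in $\cB(g,\tau)$, as do the periodic extensions of the $F_i$.

The sequence $V_1$ consists of runs $F_i^j$ with $|j-r|\le1$, in the cyclic order of $i$. The sites with $V_1(n+q)\ne V_1(n)$ are at least $(r-2)q$ apart. Likewise, the sites with $V_2(n+q')\ne V_2(n)$ are at least $(r-2)q'$ apart. Each of the latter comes from a step $G_{i-1}\to G_i$ or $Z_{i-1}\to Z_i$.

\begin{claim}
$(g',\tau')$ is an $\e$-refinement of $(g,\tau)$.
\end{claim}

\begin{proof}
The sequence $V_2$ is built from words of length $q$ by a number of operations that is bounded in terms of $m$ and $M'$. So $\kappa(V_2,\ell)$ is bounded independently of $q$ and of $\ell\ge q$. Taking $g_t=V_2$ for $t\le\sigma$, we obtain (b).

For (a), put $t_1=C_1q/M$, $t_2=C_1q$, $t_3=C_1(Kq+q'/M')$, and $t_4=C_1q'$. Then $\tau\le t_1\le\dots\le t_4\le\sigma$. Since $t\log t=o(R(t))$, we have $R(t_1)\ge q'$ and $R(t_3)\ge|XY|$. By \eqref{e.stable} and \eqref{e.close}, we may replace $V$ by $V_1$ when estimating $w$ at $t_1,t_2$, and by $V_2$ at $t_3,t_4$. In each case we cut into runs and use \eqref{e.run}.

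By (H1), Lemma~\ref{l.chain}, and \eqref{e.small}, respectively,
$$
w(V,\tau)\le\frac{C\mu}q,\qquad w(V,t_1)\le\frac{C(rM\mu+m)}{q'},\qquad w(V,t_2)\le\frac{Cm}{q'} .
$$
The last count also gives $n(\lambda Z,I)\le Cm$ and $n(\lambda Y,I)\le Cm^2r$ for $|I|\le e^{-t_2}$. So Lemma~\ref{l.chain} applies to $(G_i)$ with $Cm$ in place of $\mu$. Together with \eqref{e.small}, this yields
$$
w(V,t_3)\le\frac{C(rM'm+m'+m^2r)}{m'rq'},\qquad w(V,t_4)\le\frac C{rq'} .
$$
By the monotonicity of $w$,
\begin{align*}
\int_\tau^{8\sigma}w(V,t)\,dt&\le t_1w(V,\tau)+t_2w(V,t_1)+t_3w(V,t_2)+t_4w(V,t_3)+8\sigma w(V,t_4)\\
&\le CC_1\Big(\frac\mu M+\frac\mu h+\frac1{r_0}+\frac m{M'}\Big)\le\frac\e2 .
\end{align*}
By Lemma~\ref{l.glue}, the integral over $[8\sigma,8\tau']$ is also at most $\e/2$.
\end{proof}

\begin{claim}\label{c.peak}
For $V\in\cB(g',\tau')$ and $\lambda\in\Lambda$, no real solution satisfies \eqref{e.peak}.
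\end{claim}

\begin{proof}
Suppose $u$ does. We show that a peak at scale $q$ uses up two resonances, and that a peak at scale $q'$ would need a third.

Let $u_1,u_2$ be the solutions for $\lambda V_1,\lambda V_2$ with the same energy and the same data $U(x_0)$. If $C_1$ is large, \eqref{e.close} gives $|u_1-u|\le e^{-q}$ within distance $(2K+2)q$ of $x_0$, and $|u_2-u|\le e^{-q}$ within distance $(2K+2)q'$. Hence
\begin{equation}\label{e.decay}
\|U_1(x_0+jq)\|,\ \|U_2(x_0+jq')\|\le\tfrac1{50},\qquad1\le|j|\le2K .
\end{equation}

\noindent\textit{Step 1: two resonances.} There is a site $n_0\in(x_0-q,x_0]$ with $V_1(n_0+q)\ne V_1(n_0)$. Otherwise, the transfer matrices over the $q$ sites on either side of $x_0$ equal the same matrix $B$, and so does the next one on at least one side. With $U=U(x_0)$, the identity $(\tr B)U=BU+B^{-1}U$ gives $|\tr B|\le1$. Then $U=(\tr B)B^{\pm1}U-B^{\pm2}U$ contradicts \eqref{e.decay}.

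Let $n_0\equiv\gamma_i$ (mod $q$) belong to the passage from $F_{i-1}$ to $F_i$. For $x,y\in[n_0,n_0+q)$ and $|j|\le2K$, the transfer matrix from $x+jq$ to $y+jq$ equals the one from $x$ to $y$. So $\det(U_1(x),U_1(x+jq))$ is constant on $[n_0,n_0+q)$. By (H2), it is at most $Ce^{-\eta q}$ in modulus. For $j\ne0$, it follows that
$$
U_1(x_0+jq)=\zeta_jU_1(x_0)+O(e^{-\eta q}),\qquad|\zeta_j|\le\tfrac1{50}.
$$
Pick a pair $\{s,s+1\}\subset(\Gamma+q\Z)\cap(n_0,n_0+q)$ with $|s-x_0|\le3q/M$. The transfer matrix from $x_0$ to $s$ has norm at most $e^{Cq/M}\le e^{\eta q/5}$. Consequently, Lemma~\ref{l.matrix} applies to $A=A_{s-q,s}$, $B=A_{s,s+q}$, and $U_1(s)/\|U_1(s)\|$, with $\theta=e^{-\eta q/2}$. Here $\tr(BA^{-1})=2$ because the two products differ at a single site.

The traces $\Delta^\sharp,\Delta^\flat$ of $A^\sharp,A^\flat$ are $\Delta_{i-1},\Delta_i$ in some order. The matrix $A^\sharp$ has determinant one, large norm, and $|\Delta^\sharp|\le\theta\|A^\sharp\|$. So one of its off-diagonal entries is at least $\|A^\sharp\|/10$ in modulus. These entries are $\pm\lambda^{-1}\partial_x\Delta^\sharp$ with $x=s,s+1$. For one such $x$, therefore, $\partial_x\Delta^\sharp\ne0$ and
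$$
|\Delta^\sharp|\le C\theta|\partial_x\Delta^\sharp|,\qquad|\partial_x\Delta^\flat|\le Cq^{-4}|\partial_x\Delta^\sharp|\le Cq^{-4}\big(|\partial_x\Delta^\flat|+2h\delta|\partial_{\gamma_i}\partial_x\Delta^\flat|\big).
$$
Thus $|\Delta^\sharp|<\varrho|\partial_x\Delta^\sharp|$ and $|\partial_x\Delta^\flat|<\varrho|\partial_{\gamma_i}\partial_x\Delta^\flat|$. These are two resonances. They are independent, since $\partial_x\Delta^\flat$ does not involve the variable at $x$, and $\Delta^\sharp,\Delta^\flat$ use different variables at $\gamma_i$.

\smallskip
\noindent\textit{Step 2: distant words are hyperbolic.} Call $F_l$ \emph{far} if $l$ has cyclic distance more than $2M$ from $i$. Such a word shares no variable with $F_{i-1}$ or $F_i$. By Lemma~\ref{l.generic}, no derivative of $\Delta_l$ gives a resonance. Hence $|\Delta_l|\ge\varrho^{|Q|}|\partial_Q\Delta_l|$ for all $Q\subset\Gamma$.

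By (H2), some transfer matrix of $\lambda F_l$ over fewer than $q$ sites has norm at least $e^{\eta q}$. Shortening it by $O(q/M)$ sites at each end, we get a transfer matrix between two pairs of $\Gamma+q\Z$ with norm at least $e^{\eta q/2}$. Lemma~\ref{l.per}(ii) now gives
\begin{equation}\label{e.far}
|\Delta_l|\ge c\varrho^4e^{\eta q/2}\ge e^{\eta q/3}.
\end{equation}
Moreover, changing one entry on $\Gamma$ by at most $\varrho/2$ changes $\Delta_l$ by at most $|\Delta_l|/2$.

\smallskip
\noindent\textit{Step 3: decay at distant sites.} Call a site $y$ \emph{far} if $10q'/h\le|y-x_0|\le q'-10q'/h$. Since $q'/h=2Mrq$, the run of $V_1$ that contains $y$ and its two neighbors then consist of far words.

As in Step~1, there is a site $n_1\in(x_0,x_0+q']$ such that $v_+=V_2(n_1)$ differs from $v_-=V_2(n_1-q')$. Let $\tilde V$ be obtained from $V_2$ by putting at $n_1$ any value $v_*$ with
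\begin{equation}\label{e.vstar}
\min_\pm|v_*-v_\pm|\le2^{1-K}|v_+-v_-| .
\end{equation}
This includes the case $\tilde V=V_2$. We assert that, with $K_0=\lceil C/\eta\rceil$, every solution $\varphi$ for $\lambda\tilde V$ at our energy obeys
\begin{equation}\label{e.max}
|\varphi(y)|\le e^{-\eta q/4}\max_{|n-y|\le K_0q}|\varphi(n)|\qquad\text{for far }y .
\end{equation}

If $n_1$ comes from a step $G_{l-1}\to G_l$, then $\|\tilde V-V_1\|_\infty\le CM'\delta'$. If it comes from $Z_{l-1}\to Z_l$, then $n_1\equiv\gamma_l$ lies in the last block of a run of $F_{l-1}$, and $v_*$ is within $\varrho/2$ of the corresponding entry of $F_{l-1}$ or $F_l$. The window $|n-y|\le K_0q$ meets at most two runs. So on this window, $\tilde V$ is within $CM'\delta'$ of a sequence that is $q$-periodic off one residue class mod $q$. By Step~2, all subwords of length $q$ of that sequence have discriminant at least $\frac12e^{\eta q/3}$ in modulus.

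Normalize the maximum in \eqref{e.max} to be $1$. Replace $\varphi$ by the solution for this sequence with the same data at $y$. Since $K\gg K_0$, it is bounded by $2$ on the window. For $n$ in the exceptional residue class, the Cayley--Hamilton theorem gives $\varphi(n+q)+\varphi(n-q)=\Delta^{(n)}\varphi(n)$, where $\Delta^{(n)}$ is the discriminant of the subword on $(n-q,n]$. Iterating, we find $|\varphi(n_*)|\le2(4e^{-\eta q/3})^{K_0-1}$ at the site $n_*\in(y,y+q]$ of this class. On $(y-q,y+q]$, the sequence deviates from a $q$-periodic one only at $n_*$. Therefore
$$
|\varphi(y+q)+\varphi(y-q)-\Delta^{(y)}\varphi(y)|\le e^{Cq}|\varphi(n_*)|\le1 .
$$
So $|\varphi(y)|\le10e^{-\eta q/3}$, which proves \eqref{e.max}.

\smallskip
\noindent\textit{Step 4: the scale $q'$.} The interval $[n_1-q',n_1)$ contains one of the points $y=x_0\pm\lfloor q'/3\rfloor$, and all sites within $q'/4$ of $y$ are far. Iterating \eqref{e.max} for $u_2$ gives $\|U_2(y)\|\le3e^{-\eta q'/(25K_0)}$. The determinants $\det(U_2(x),U_2(x\pm q'))$ are constant on this interval. So they are at most $\theta'=e^{-\eta'q'}$ in modulus, where $\eta'=\eta/(30K_0)$ does not depend on $h$.

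For the potential $\lambda V_2$, let $P=A_{x_0,n_1-1}$ and $P'=A_{n_1,x_0+q'}$. Put $A(v)=P'S(v)P$, where $S(v)$ is the one-step matrix with potential value $\lambda v$. By \eqref{e.decay}, Lemma~\ref{l.matrix} applies to $A=A(v_-)$ and $B=A(v_+)$ with $\theta'$. Let $e_1=(1,0)^t$, $\mathbf a=P'e_1$, and $\mathbf b=P^te_1$. Then $dA/dv=-\lambda\mathbf a\mathbf b^t$, and a direct computation gives
$$
\|BA^{-1}-\mathrm{Id}\|=|\lambda(v_+-v_-)|\,\|\mathbf a\|^2,\qquad\|A^{-1}B-\mathrm{Id}\|=|\lambda(v_+-v_-)|\,\|\mathbf b\|^2 .
$$
Hence $\|\mathbf a\|^2,\|\mathbf b\|^2\ge c/\theta'$. The lemma also gives
$$
\|A^\flat\|\le2^{1-K}\|B-A\|=2^{1-K}|\lambda(v_+-v_-)|\,\|\mathbf a\|\,\|\mathbf b\| .
$$
So the zero $v_*$ of the affine function $v\mapsto\langle\mathbf a,A(v)\mathbf b\rangle$ satisfies \eqref{e.vstar}.

Let $\varphi$ be the solution for the corresponding $\lambda\tilde V$ with data $\mathbf b/\|\mathbf b\|^2$ at $x_0$. Then $\varphi(n_1)=1$. Its data at $x_0+q'$ form a vector that is orthogonal to $\mathbf a$ and whose determinant with $\mathbf a$ has modulus $|\varphi(n_1)|=1$. The data at the two ends thus have norms $1/\|\mathbf b\|$ and $1/\|\mathbf a\|$, both at most $Ce^{-\eta'q'/2}$. If $h$ is large, it follows that $|\varphi|<1$ within $20q'/h$ of both ends. So the maximum of $|\varphi|$ over $[x_0,x_0+q']$ is attained at a far site whose window lies in this interval. This contradicts \eqref{e.max}.
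\end{proof}

\noindent\textit{Construction 3.} Start from any sequence $g_1$ with an admissible period. Put $\e_1=1$, and take $\tau_1$ as large as desired such that $(g_1,\tau_1)$ is a stage. The a priori bound is $\|g_1\|_\infty+1$.

Suppose $(g_n,\tau_n)$ is a stage to which Construction~1 applies with $\Lambda_n$ and $\e_n$. It yields constants $\eta_n,\mu_n$, and we set $\e_{n+1}=\min\{\e_n,\eta_n\}/100$. Choose the resulting refinement $(\tilde g_n,\tilde\tau_n)$ with $q_n=R(\tilde\tau_n)$ so large that $\tilde\tau_n\le c\eta_nq_n$ and that Construction~2 applies with $\Lambda_n,\e_{n+1},\eta_n,\mu_n$. Let $(g_{n+1},\tau_{n+1})$ be the outcome of Construction~2, with $\tau_{n+1}$ large enough for the next step.

The nested balls have one common point, which is of the form $f(T^n\omega_0)$ with $f\in C(\Omega,\R)$. The set $\mathcal F$ of functions obtained in this way is dense. Every $V_\omega$ has a translate in each of the balls, so all of the estimates above apply to every $V_\omega$.

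Fix $\lambda\ne0$ and $n$ with $\lambda\in\Lambda_n$. Write $\Lambda=\Lambda_n$, $\eta=\eta_n$, $q=q_n$, and $t_0=8\tilde\tau_n$. By (a),
\begin{equation}\label{e.total}
\int_{t_0}^\infty w(V_\omega,t)\,dt\le2\sum_{j>n}\e_j\le\frac\eta{40} .
\end{equation}

\begin{claim}
$L(E,T,\lambda f)$ is continuous in $E$ and at least $\eta/4$.
\end{claim}

\begin{proof}
Let $H=H^\omega_{\lambda f,T}$ and $\cL_J(E,t)=\sum_{E'}\log\max\{|E-E'|,e^{-t}\}$, summed over the eigenvalues of $H_J$. By Jensen's formula, this is the mean of $\log|\det(z-H_J)|$ over the circle $|z-E|=e^{-t}$.

Let $|J|\ge q$ and $0<|\mathrm{Im}\,z|\le1$. The first and last columns of $(H_J-z)^{-1}$ extend to solutions that are bounded by $|\mathrm{Im}\,z|^{-1}$ on $J$ and its two neighboring sites. Their Wronskian has modulus $|\det(z-H_J)|^{-1}$. Evaluating it at the point provided by (H2), we get $|\det(z-H_J)|\ge\frac12|\mathrm{Im}\,z|^2e^{\eta q}$. Hence $\cL_J(E,t_0)\ge\eta q-Ct_0$.

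Cutting a bond changes $\cL_J(E,t_0)$ by at most the total variation of the summand over the possible range of $E'$, which is at most $Ct_0$. Cutting $J$ into intervals of lengths between $q$ and $2q$, we obtain $\cL_J(E,t_0)\ge\eta|J|/3$.

Next, $-\partial_t\cL_J(E,t)$ is the number of eigenvalues within $e^{-t}$ of $E$. So for $t_0\le t\le t'$ and $|J|\ge R(t')$,
\begin{equation}\label{e.loss}
0\le\cL_J(E,t)-\cL_J(E,t')\le2|J|\int_t^{t'}w(V_\omega,s)\,ds .
\end{equation}
With \eqref{e.total}, this gives
\begin{equation}\label{e.pos}
\cL_J(E,t)\ge\eta|J|/4\qquad\text{for }t\ge t_0,\ |J|\ge R(t).
\end{equation}
As $|J|\to\infty$, $\cL_J(E,t)/|J|$ tends to $\int\log\max\{|E-E'|,e^{-t}\}\,d\nu(E')$. These continuous functions of $E$ decrease to $L(E,T,\lambda f)$ as $t\to\infty$, by the Thouless formula. The convergence is uniform by \eqref{e.loss} and \eqref{e.total}, and the lower bound follows from \eqref{e.pos}.
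\end{proof}

\begin{claim}\label{c.cover}
$N(\Sigma(\lambda f),e^{-t/3})\le8R(t)\beta(t)$ for all large $t$.
\end{claim}

\begin{proof}
Let $E\in\Sigma(\lambda f)$. By Johnson's theorem, there are $\omega$ and a real solution with $\|u\|_\infty\le1$ and $|u(0)|\ge\frac12$. Let $J=(a,b]$ have length $\lceil R(t)\rceil$, and let $\cN$ be as in Lemma~\ref{l.sol} for $[a,b]$. By \eqref{e.pos}, $\|A_{a,b}(z)\|\ge e^{\eta|J|/4}$ for some $z$ with $|z-E|=e^{-t}$. Lemma~\ref{l.sol}(i) gives
$$
\eta|J|/4\le\log\cN+\cN e^{-t}|J| .
$$
Since $R(t)/t\to\infty$, this forces $\cN\ge\eta e^t/8$ for large $t$. By Lemma~\ref{l.sol}(ii), there are therefore points $-2R(t)<y_-<0\le y_+<2R(t)$ with $\|U(y_\pm)\|\le e^{-2t/5}$.

The vector $\tilde u=\chi_{(y_-,y_+]}u$ has $\|\tilde u\|\ge\frac12$ and $\|(H-E)\tilde u\|\le2e^{-2t/5}$. By (b), $V_\omega$ agrees on $(y_-,y_+]$, up to $2e^{-t}$, with a subword of one of at most $\beta(t)$ words of length at most $8R(t)$. These words depend on neither $\omega$ nor $E$. Their Schr\"odinger matrices at coupling $\lambda$ have at most $8R(t)\beta(t)$ eigenvalues in total, and $E$ lies within $Ce^{-2t/5}$ of one of them.
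\end{proof}

Since $R(t)\beta(t)=\psi(t/3)/\beta(t)$, we have proved (i) and (iii). As $R(t)=O(t^2)$, and as we may replace $\psi(t)$ by $\min\{\psi(t),t^2\}$ from the outset, the spectrum has measure zero. So there is no absolutely continuous spectrum. A real eigenfunction of $H^\omega_{\lambda f,T}$, normalized at a maximum of its modulus, would satisfy \eqref{e.peak} with $q=q_j$ for all large $j$. Claim~\ref{c.peak} rules this out, and (ii) follows.
\end{proof}

\begin{remark}
The construction also gives the optimal Hausdorff gauge. Let $\mathfrak h$ be increasing, with $\mathfrak h(\e)\log\frac1\e\to0$ as $\e\to0$. In the proof of Claim~\ref{c.cover}, take the points $y_\pm$ from (H2) and use the sequence $V_2$ of the $n$-th step. For $\lambda\in\Lambda_n$, this covers $\Sigma(\lambda f)$ by $C_nq_n$ intervals of length $e^{-\eta_nq_n/2}$, where $C_n$ and $\eta_n$ are fixed before $q_n$. Taking each $q_n$ large, we can thus arrange in addition that $\Sigma(\lambda f)$ has zero $\mathfrak h$-Hausdorff measure for all $\lambda\ne0$. For a single coupling, such covers are implicit in \cite{gk}. For $\mathfrak h(\e)=1/\log\frac1\e$, the measure is always positive by \cite{cs}.
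\end{remark}

\begin{remark}
The spectrum of a separable potential $\sum_{j=1}^d\lambda_jf_j(T^{x_j}\omega_j)$ on $\Z^d$ is the sum of the one-dimensional spectra. For $f_j\in\mathcal F$ and $\lambda_j\ne0$, it therefore has zero upper box-counting dimension. This strengthens the discrete version of the main result of \cite{dfg}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t.lower}]
By the Thouless formula, $\iint\log|E-E'|\,d\nu\,d\nu=\int L\,d\nu\ge0$. Since $\nu$ has compact support, it follows that
$$
\int_0^\infty(\nu\times\nu)\{|E-E'|\le e^{-t}\}\,dt=\iint\log^+\frac1{|E-E'|}\,d\nu\,d\nu<\infty .
$$
Split $\Sigma(f)$ into $N=N(\Sigma(f),e^{-t})$ disjoint Borel sets $I_j$ of diameter at most $e^{-t}$. The integrand on the left is at least $\sum_j\nu(I_j)^2\ge1/N$, by the Cauchy--Schwarz inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a} A.~Avila, On the spectrum and Lyapunov exponent of limit periodic Schr\"odinger operators, \textit{Comm. Math. Phys.} \textbf{288} (2009), 907--918.

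\bibitem{co} S.~Carvalho, C.~de Oliveira, A characterization of singular packing subspaces with an application to limit-periodic operators, arXiv:1604.08513.

\bibitem{cgk} J.-M.~Combes, F.~Germinet, A.~Klein, Generalized eigenvalue-counting estimates for the Anderson model, \textit{J. Stat. Phys.} \textbf{135} (2009), 201--216.

\bibitem{cs} W.~Craig, B.~Simon, Subharmonicity of the Lyaponov index, \textit{Duke Math. J.} \textbf{50} (1983), 551--560.

\bibitem{dfs} D.~Damanik, J.~Fillman, Schr\"odinger operators with thin spectra, arXiv:2007.01402.

\bibitem{df} D.~Damanik, J.~Fillman, \textit{One-Dimensional Ergodic Schr\"odinger Operators}, I and II, Amer. Math. Soc., 2022 and 2024.

\bibitem{dfg} D.~Damanik, J.~Fillman, A.~Gorodetski, Multidimensional almost-periodic Schr\"odinger operators with Cantor spectrum, arXiv:1809.02720.

\bibitem{dfl} D.~Damanik, J.~Fillman, M.~Luki\'c, Limit-periodic continuum Schr\"odinger operators with zero measure Cantor spectrum, \textit{J. Spectr. Theory} \textbf{7} (2017), 1101--1118.

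\bibitem{dg} D.~Damanik, Z.~Gan, Limit-periodic Schr\"odinger operators in the regime of positive Lyapunov exponents, \textit{J. Funct. Anal.} \textbf{258} (2010), 4010--4025.

\bibitem{efgl} B.~Eichinger, J.~Fillman, E.~Gwaltney, M.~Luki\'c, Limit-periodic Dirac operators with thin spectra, arXiv:2203.12650.

\bibitem{fgh} J.~Fillman, M.~Gradner, H.~Hendricks, Thin spectra for periodic and ergodic word models, arXiv:2503.18691.

\bibitem{fl} J.~Fillman, Y.-S.~Lim, On the identification of certain classes of gap-rich sets, arXiv:2609.21029.

\bibitem{gk} Z.~Gan, H.~Kr\"uger, Optimality of log H\"older continuity of the integrated density of states, arXiv:0906.3300.

\bibitem{g} A.~Gordon, On the point spectrum of the one-dimensional Schr\"odinger operator, \textit{Uspekhi Mat. Nauk} \textbf{31} (1976), 257--258.

\bibitem{hlqz} B.~Helffer, Q.~Liu, Y.~Qu, Q.~Zhou, Cantor spectrum for multidimensional quasi-periodic Schr\"odinger operators, arXiv:2506.03577.

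\bibitem{js} S.~Jitomirskaya, B.~Simon, Operators with singular continuous spectrum, III. Almost periodic Schr\"odinger operators, \textit{Comm. Math. Phys.} \textbf{165} (1994), 201--205.

\bibitem{jz} S.~Jitomirskaya, S.~Zhang, Quantitative continuity of singular continuous spectral measures and arithmetic criteria for quasiperiodic Schr\"odinger operators, arXiv:1510.07086.

\bibitem{l} W.~Liu, A new proof of the sharp Gordon's lemma: no eigenvalues for Schr\"odinger operators with almost repetition potentials, arXiv:2501.03157.

\bibitem{m} N.~Minami, Local fluctuation of the spectrum of a multidimensional Anderson tight binding model, \textit{Comm. Math. Phys.} \textbf{177} (1996), 709--725.

\bibitem{p} J.~P\"oschel, Examples of discrete Schr\"odinger operators with pure point spectrum, \textit{Comm. Math. Phys.} \textbf{88} (1983), 447--463.

\bibitem{w} R.~Wongkew, Volumes of tubular neighbourhoods of real algebraic varieties, \textit{Pacific J. Math.} \textbf{159} (1993), 177--184.

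\end{thebibliography}

\end{document}
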